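\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A stable existence theorem for leafwise symplectic structures\\
on prescribed foliations of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

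\begin{abstract}
Mitsumatsu and Mori found symplectic structures on the leaves of certain given foliations
of closed manifolds. We prove an existence theorem in which the foliation is again given,
but the topology of its leaves is subject only to a homotopical condition.
For each $d\ge2$ we construct a closed solvmanifold $A$ with a codimension one
foliation $\G$ such that, for every closed $d$-manifold $M$, the foliation $M\times\G$
of $M\times A$ is symplectic if and only if $M$ is stably almost complex.
The symplectic form can be chosen closed on $M\times A$, and it realizes every homotopy
class that comes from an almost contact structure on $M$.
No symplectic manifold, and no foliation with a transverse invariant measure,
can play the role of $(A,\G)$ when $d\ge3$.
\end{abstract}

\section{Introduction}
Mitsumatsu \cite{Mi} proved that Lawson's foliation of $S^5$ is the symplectic foliation
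of a Poisson structure. Mori \cite{Mo} traced this to a property of a supporting open-book
decomposition, and obtained symplectic foliations of $S^4\times S^1$ that are limits of
contact structures. In both works a compact leaf is made symplectic by means of a
cosymplectic structure on the binding. This severely restricts the topology of the leaves.

Behind these examples lies the problem of deciding which foliations of closed manifolds
admit leafwise symplectic forms. The tangent bundle of the leaves must have a complex
structure. Bertelson showed that this is not sufficient in general \cite{Be1}, and that it is
sufficient for a class of open foliated manifolds \cite{Be2}. On open manifolds there is
also an $h$-principle in which the foliation may move \cite{FF}.
On closed manifolds, Bertelson and Meigniez \cite{BM} and Gironella and Toussaint \cite{GT}
proved general existence theorems for leafwise \emph{conformal} symplectic structures.
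For genuine symplectic forms, further examples come from turbulizing log-symplectic
manifolds \cite{OT} and from opening compact leaves \cite{GNT}.
We know of no earlier family of foliations of closed manifolds, with leaves of
unrestricted topology, for which the homotopical condition has been shown to suffice.

In this article we give such a family. We start from a contact manifold and use several
Donaldson divisors with normal crossings in place of a single binding.
We do not insert compact leaves along them. We let the defining function of each divisor
pair with a copy of the affine group of $\C$. Dirichlet's unit theorem then packs any number
of these groups into a single foliation of codimension one.
The pairing is controlled by the following observation.

\begin{proposition}[see Proposition~\ref{prop}]
Let $V$ be a complex vector space with a semi-positive $(1,1)$-form $\sigma$, and let
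$Q:V\to\C^m$ be a complex linear surjection that is injective on $\ker\sigma$.
Then $\sigma+\re\sum_jQ_j\wedge d\ell_j$ is non-degenerate on $V\times\C^m$,
where $\ell_1,\dots,\ell_m$ are the coordinates of $\C^m$.
\end{proposition}

Write $M\times\G$ for the foliation whose leaves are the products of $M$ with the
leaves of $\G$. Our main result is the following.

\begin{theorem}[Theorem~\ref{thm} and Corollary~\ref{iff}]
For each $d\ge2$ there are a closed solvmanifold $A$ and a codimension one foliation $\G$
of $A$, with all leaves dense, such that the following conditions on a closed connected
$d$-manifold $M$ are equivalent.
\begin{itemize}
\item[(i)] $M$ is stably almost complex.
\item[(ii)] $M\times\G$ admits a leafwise symplectic form.
\item[(iii)] Some closed $2$-form on $M\times A$ is symplectic on every leaf of $M\times\G$.
\end{itemize}
If $d$ is odd, every almost contact structure on $M$ determines a leafwise almost
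symplectic form on $M\times\G$, and this form is homotopic to one as in (iii).
\end{theorem}

Nothing of this kind holds for symplectic manifolds: $S^4\times A$ is not symplectic for any
closed manifold $A$. In \S4 we show that the absence of invariant measures is essential,
and that the leaves of our foliations realize arbitrary finite homotopy types in low degrees,
up to a torus factor. When $M$ is a sphere, a simpler version is exact and is a limit of
contact structures in the sense of \cite{Mo}.
The result is a stable one. We do not remove the factor $A$, and we do not characterize
the symplectic foliations among all foliations.

\section{Definitions and statement of result}
All manifolds and foliations are smooth, and manifolds are connected.

\begin{definition}
Let $\F$ be a foliation. A $2$-form is \emph{leafwise almost symplectic} if it is non-degenerate
on $T\F$, and \emph{leafwise symplectic} if in addition its restriction to every leaf is closed.
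A leafwise symplectic form is \emph{strong} if it is closed on the ambient manifold.
An \emph{almost contact structure} on an oriented $(2n+1)$-manifold is a pair $(\alpha,\omega)$
of a $1$-form and a $2$-form with $\alpha\wedge\omega^n>0$.
\end{definition}

In codimension one, strong symplectic foliations are the $2$-calibrated foliations of
\cite{MPP}. They generalize the taut foliations of $3$-manifolds.

\begin{definition}\label{frame}
Let $\G$ be a foliation of a manifold $A$. An \emph{affine frame of order $m$} for $\G$
consists of a real $1$-form $\theta$ and complex $1$-forms
$\nu_1,\dots,\nu_m,\lambda_1,\dots,\lambda_m$ on $A$ such that
\[
d\theta=0,\qquad d\nu_j=0,\qquad d\lambda_j=\nu_j\wedge\lambda_j,
\]
and $(\theta,\nu,\lambda):T_a\G\to\R\times\C^m\times\C^m$ is an isomorphism for every $a\in A$.
We put
\[
\mu_j=\nu_j-\theta,\qquad
\omega_A=\frac i2\sum_{j=1}^m\left(\mu_j\wedge\bar\mu_j+\lambda_j\wedge\bar\lambda_j\right).
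\]
\end{definition}

The forms $(\theta,\mu,\lambda)$ are also a coframe of $T\G$. Hence an almost contact structure
$(\alpha,\omega)$ on $M$ gives the leafwise almost symplectic form
$\omega+\theta\wedge\alpha+\omega_A$ on $M\times\G$. Homotopic almost contact structures
give homotopic forms.

\begin{example}\label{solv}
The field $K=\Q(2^{1/(2m+1)})$ has one real embedding $\iota_0$ and $m$ pairs of complex
embeddings. Choose representatives $\iota_1,\dots,\iota_m$ of these pairs.
Let $\OO$ be the ring of integers of $K$, and $U$ the group of units $u$ with $\iota_0(u)>0$.
Every $u\in U$ has norm $\iota_0(u)\prod_j|\iota_j(u)|^2=1$. Consider the solvable group
\[
G=(\R\times\C^m)\rtimes(\C^*)^m,\qquad
y\cdot(x_0,x_1,\dots,x_m)=\left(|y_1\cdots y_m|^{-2}x_0,\ y_1x_1,\dots,y_mx_m\right).
\]
The map $(\iota_0,\dots,\iota_m)$ embeds $\OO$ as a lattice in $\R\times\C^m$.
By Dirichlet's unit theorem, $u\mapsto(\log|\iota_j(u)|)_{1\le j\le m}$ maps $U$ isomorphically
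onto a lattice of $\R^m$. Thus $(\iota_1,\dots,\iota_m)$ embeds $U$ as a discrete cocompact
subgroup of $(\C^*)^m$. It follows that $\Gamma=\OO\rtimes U$ is a cocompact lattice of $G$, and that
$\Gamma\backslash G$ is a $T^{2m+1}$-bundle over $T^{2m}$. The forms
\[
\nu_j=-\frac{dy_j}{y_j},\qquad \lambda_j=\frac{dx_j}{y_j},\qquad
\lambda_0=|y_1\cdots y_m|^2\,dx_0
\]
are left invariant, and they satisfy
\[
d\nu_j=0,\qquad d\lambda_j=\nu_j\wedge\lambda_j,\qquad
d\lambda_0=-2\sum_j\re\nu_j\wedge\lambda_0 .
\]
Put $A_m=S^1\times(\Gamma\backslash G)$, and let $\theta$ be the length form of $S^1=\R/\Z$.
Then $\ker\lambda_0$ defines a codimension one foliation $\G_m$ of the closed
$(4m+2)$-manifold $A_m$, and $(\theta,\nu,\lambda)$ is an affine frame of order $m$.

The leaves are the images of the sets $\{x_0=c\}$, and $\Gamma$ acts on the parameter by
$c\mapsto\iota_0(u)c+\iota_0(a)$. Since $\iota_0(\OO)$ is dense in $\R$, every leaf is dense.
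The stabilizer of $c$ is trivial unless $c\in\iota_0(K)$. Hence all but countably many leaves
are diffeomorphic to
\[
S^1\times\C^m\times(\C^*)^m\cong T^{m+1}\times\R^{3m}.
\]
Lattices of this type were used by Oeljeklaus and Toma \cite{OeTo} in complex geometry,
and by Massot, Niederkr\"uger and Wendl \cite{MNW} to construct Liouville pairs.
\end{example}

We next give the linear algebra in the uniform version that we need. Let
$V=\C^n\times\C\times\C^m$ with coordinates $(u,\zeta,w)$, and let $\ell$ be the coordinate of a
further $\C^m$. For a real linear map $P:V\to\C^m$ and $a\ge0$, define a $2$-form on
$V\times\C^m$ by
\begin{align*}
\Theta_a(P)={}&\frac i2\Big(\sum_p du_p\wedge d\bar u_p+\sum_j dw_j\wedge d\bar w_j\Big)
+\frac{ia}2\Big(d\zeta\wedge d\bar\zeta+\sum_j d\ell_j\wedge d\bar\ell_j\Big)\\
&+\re\sum_jP_j\wedge d\ell_j .
\end{align*}

\begin{proposition}\label{prop}
For each $C\ge1$ there is $\delta>0$ with the following property.
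Let $Q:V\to\C^m$ be a complex linear map such that
\begin{equation}\label{Qbounds}
\|Q\|\le C,\qquad |Q(0,1,0)|\ge C^{-1},\qquad
Q\text{ has a right inverse of norm at most }C .
\end{equation}
If $P:V\to\C^m$ is real linear and $\|P-Q\|<\delta$, then the forms $\Theta_a(P)$
$(0\le a\le1)$ and $\Theta_1(rP)$ $(0\le r\le1)$ are all non-degenerate.
\end{proposition}

\begin{proof}
Let $y=(x,\ell)$ with $x=(u,\zeta,w)$. Since $Q$ is complex linear,
\[
(Q_j\wedge d\ell_j)(y,iy)=Q_j(x)\,i\ell_j-Q_j(ix)\,\ell_j=0 .
\]
Therefore
\begin{equation}\label{tame}
\Theta_a(Q)(y,iy)=|u|^2+|w|^2+a\left(|\zeta|^2+|\ell|^2\right).
\end{equation}
This shows that $\Theta_a(Q)$ is non-degenerate for $a>0$.

Suppose that $y$ lies in the kernel of $\Theta_0(Q)$. By (\ref{tame}) we have $u=0$ and $w=0$.
Pairing $y$ with an arbitrary vector $(x',\ell')$ then gives
\[
\re\sum_j\left(Q_j(x)\ell_j'-Q_j(x')\ell_j\right)=0 .
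\]
Taking $x'=0$ we get $0=Q(x)=\zeta\,Q(0,1,0)$, so $\zeta=0$.
Taking $\ell'=0$ and using the surjectivity of $Q$ we get $\ell=0$.
Thus $\Theta_0(Q)$ is non-degenerate as well.

The pairs $(Q,a)$ with $Q$ satisfying (\ref{Qbounds}) and $0\le a\le1$ form a compact set,
and non-degeneracy is an open condition. This gives $\delta\in(0,1)$ for which the first
assertion holds. For the second, apply (\ref{tame}) to $rQ$ to obtain
\[
\Theta_1(rP)(y,iy)\ge|y|^2-2\|P-Q\|\,|x|\,|\ell|\ge(1-\delta)|y|^2 . \qedhere
\]
\end{proof}

The version stated in the introduction follows from the first two paragraphs of this proof.
We can now state the main result.

\begin{theorem}\label{thm}
Let $\G$ be a foliation of a manifold $A$ with an affine frame of order $m$.
Let $(\alpha_0,\omega_0)$ be an almost contact structure on a closed manifold $M^{2n+1}$,
where $1\le n<m$. Then there are a contact form $\alpha$ on $M$ and a smooth map
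$s=(s_1,\dots,s_m):M\to\C^m$ such that the closed $2$-form
\begin{equation}\label{Omega}
\Omega=d\Big(\alpha+\re\sum_{j=1}^ms_j\lambda_j\Big)+\frac i2\sum_{j=1}^m\mu_j\wedge\bar\mu_j
\end{equation}
on $M\times A$ has the following properties.
\begin{itemize}
\item[(i)] It is symplectic on every leaf of $M\times\G$.
\item[(ii)] It is homotopic to $\omega_0+\theta\wedge\alpha_0+\omega_A$ through leafwise almost
symplectic forms on $M\times\G$.
\end{itemize}
If $\beta$ is a contact form with $(\beta,d\beta)$ homotopic to $(\alpha_0,\omega_0)$, one can take
$\alpha=k\beta$ for any sufficiently large integer $k$.
\end{theorem}

\begin{remark}
Where no $s_j$ vanishes, the forms $ds_j+s_j\nu_j$ cut out a subbundle of the leaves on which
$\mu_j=-(\theta+d\log s_j)$. There $\Omega$ restricts to
\[
d\alpha+\sum_j(\theta+d\log|s_j|)\wedge d\arg s_j .
\]
This is a form on $M\times S^1$ with poles along the divisors $\{s_j=0\}$, of the elliptic type studied by
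Cavalcanti and Gualtieri \cite{CG}. The affine directions absorb the poles.
Coupling a contact form with functions that define open books goes back to Bourgeois's
contact structures on $M\times T^2$ \cite{Bo}. The non-unimodularity of the affine group plays
a similar role for compact Poisson transversals in \cite{FM}.
\end{remark}

\section{Proof of Theorem~\ref{thm}}
By the theorem of Borman, Eliashberg and Murphy \cite{BEM} (Lutz and Martinet for $n=1$),
every almost contact structure on a closed manifold is homotopic to a contact structure.
Fix a contact form $\beta$ such that $(\beta,d\beta)$ is homotopic to $(\alpha_0,\omega_0)$.
Let $\xi=\ker\beta$, let $R$ be the Reeb vector field of $\beta$, and let $J$ be a complex
structure on $\xi$ compatible with $d\beta$.

We first choose the map $s$. For a positive integer $k$ put
\[
g_k=k\left(\beta\otimes\beta+d\beta(\cdot,J\cdot)\right),\qquad \nabla=d-ik\beta ,
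\]
where $JR=0$. Thus $\nabla$ is the connection of the $k$-th power of the prequantum line
bundle, which is trivial. We let it act on maps $M\to\C^r$. Its restriction to $\xi$ is the sum
$\nabla_\xi=\partial+\bar\partial$ of a complex linear and an antilinear part.
All norms are taken with respect to $g_k$.

A sequence of maps $\sigma_k:M\to\C^r$, defined for large $k$, \emph{has bounds $(c,c')$} if
\[
|\sigma_k|,\ |\nabla_\xi\sigma_k|,\ |\nabla_\xi^2\sigma_k|<c,\qquad
|\nabla\sigma_k|,\ |\nabla^2\sigma_k|<c',\qquad
|\bar\partial\sigma_k|,\ |\nabla\bar\partial\sigma_k|<c'k^{-1/2}.
\]
The sequence is \emph{$\eta$-transverse} if, at every point where $|\sigma_k|<\eta$, the map
$\nabla_\xi\sigma_k:\xi\to\C^r$ has a right inverse of norm at most $\eta^{-1}$.
The latter condition is equivalent to
\[
|(\nabla_\xi\sigma_k)^*v|\ge\eta|v|\qquad\text{for all }v\in\C^r .
\]
We use the following contact version of Donaldson's theorem \cite{Do}. It is due to Ibort,
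Mart\'inez Torres and Presas \cite{IMP}, and is stated in this form in \cite[\S2.3]{Pr}.

\begin{theorem}[\cite{IMP}]\label{IMP}
Suppose that $\sigma_k:M\to\C^r$ has bounds $(c,c')$, and let $\E>0$.
Then there are constants $\eta,c''>0$ and an $\eta$-transverse sequence $\sigma_k'$, defined for
large $k$, such that $\sigma_k'-\sigma_k$ has bounds $(\E,c'')$.
\end{theorem}

For $I\subset\{1,\dots,m\}$, write $s_I$ for the map with components $s_j$, $j\in I$.

\begin{lemma}\label{crossing}
There are constants $c,\eta>0$ and a sequence $s:M\to\C^m$ with bounds $(c,c)$ such that $s_I$ is
$\eta$-transverse for every $I$ with $1\le\#I\le n+1$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_k$ is $\eta$-transverse and that $\sigma'_k-\sigma_k$ has bounds $(\eta/2,c'')$.
Where $|\sigma_k'|<\eta/2$ we have $|\sigma_k|<\eta$, and hence
$|(\nabla_\xi\sigma_k')^*v|\ge(\eta-\eta/2)|v|$. So $\sigma'_k$ is $\eta/2$-transverse.

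Start from $s=0$ and list the finitely many sets $I$. Treat them in turn by applying
Theorem~\ref{IMP} to $s_I$, leaving the other components unchanged. At each step take $\E$
smaller than half of every transversality constant obtained so far. By the first paragraph the earlier
sets remain transverse, with constants independent of $k$.
\end{proof}

Take $s$ from Lemma~\ref{crossing}, put $\alpha=k\beta$, and define $\Omega$ by (\ref{Omega}).
This form is closed because the $\mu_j$ are closed. The structure equations of the frame give
\begin{equation}\label{expand}
\Omega=d\alpha+\frac i2\sum_j\mu_j\wedge\bar\mu_j+\re\sum_jP_j\wedge\lambda_j,
\qquad P_j=ds_j+s_j\nu_j .
\end{equation}

Fix a point $(p,q)\in M\times A$. Choose unitary coordinates $u$ on $(\xi_p,J,g_k)$, and extend
them to $T_pM$ by $u(R)=0$. Then $d\alpha=\frac i2\sum du_p\wedge d\bar u_p$ at this point.
The linear forms
\[
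u,\qquad \zeta=\theta+i\alpha,\qquad w=(\mu_1,\dots,\mu_m),\qquad
\ell=(\lambda_1,\dots,\lambda_m)
\]
identify the tangent space $T_pM\oplus T_q\G$ of the leaf with $V\times\C^m$.
The forms $P_j$ do not involve $\ell$, so (\ref{expand}) says that $\Omega=\Theta_0(P)$ on this space.

We compare $P$ with a complex linear map. Since $ds_j=\nabla s_j+i\alpha s_j$ and
$\nu_j=\theta+\mu_j$, we have
\[
P_j=\nabla s_j+s_j(\zeta+w_j).
\]
The $M$-component of a vector with coordinates $(u,\zeta,w)$ is $u+k^{-1}(\im\zeta)R$. Therefore
\[
P_j=Q_j+\bar\partial s_j(u)+k^{-1}(\im\zeta)\,\nabla_Rs_j,\qquad\text{where}\quad
Q_j=\partial s_j(u)+s_j\zeta+s_jw_j .
\]
The map $Q$ is complex linear. As $R$ has length $k^{1/2}$, we have $|\nabla_Rs|\le ck^{1/2}$.
Together with the bound on $\bar\partial s$, this gives
\begin{equation}\label{close}
\|P-Q\|\le2ck^{-1/2}.
\end{equation}

Next we verify (\ref{Qbounds}) with a constant independent of $(p,q)$ and of large $k$.
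The bounds on $s$ bound $\|Q\|$. Put
\[
I=\left\{j\ :\ |s_j(p)|<\eta/\sqrt m\right\},
\]
so that $|s_{I'}(p)|<\eta$ for every $I'\subset I$. If $I$ contained a set $I'$ with $n+1$ elements,
then $\nabla_\xi s_{I'}$ would map the $2n$-dimensional space $\xi_p$ onto $\C^{n+1}$.
Hence $\#I\le n<m$. In particular some index lies outside $I$, and
\[
|Q(0,1,0)|=|s(p)|\ge\eta/\sqrt m .
\]

Let $v\in\C^m$. If $I$ is empty, put $u=0$. Otherwise $s_I$ is $\eta$-transverse and $|s_I(p)|<\eta$.
Once $ck^{-1/2}<\eta/2$, the map $\partial s_I=\nabla_\xi s_I-\bar\partial s_I$ therefore has a right
inverse of norm at most $2/\eta$. Let $u$ be the image of $v_I$ under this inverse. In both cases put
\[
\zeta=0,\qquad w_j=0\quad(j\in I),\qquad
w_j=\frac{v_j-\partial s_j(u)}{s_j(p)}\quad(j\notin I).
\]
Then $Q(u,\zeta,w)=v$. The vector $(u,\zeta,w)$ depends linearly on $v$, and
\[
|u|\le\frac2\eta|v|,\qquad |w|\le\frac{\sqrt m}{\eta}\Big(1+\frac{2c}\eta\Big)|v| .
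\]
So (\ref{Qbounds}) holds with a constant $C$ that depends only on $c$, $\eta$ and $m$.

Let $\delta$ be the constant of Proposition~\ref{prop} for this $C$, and take $k$ so large that
$2ck^{-1/2}<\delta$. By (\ref{close}) the proposition applies at every point of $M\times A$.
In particular $\Omega=\Theta_0(P)$ is leafwise non-degenerate, which proves (i).

For (ii), consider the globally defined forms
\[
\Omega_{a,r}=d\alpha+\frac i2\sum_j\mu_j\wedge\bar\mu_j
+a\Big(\theta\wedge\alpha+\frac i2\sum_j\lambda_j\wedge\bar\lambda_j\Big)
+r\,d\Big(\re\sum_js_j\lambda_j\Big).
\]
In the above coordinates $\frac i2d\zeta\wedge d\bar\zeta=\theta\wedge\alpha$, so $\Omega_{a,r}$
restricts to $\Theta_a(rP)$. By Proposition~\ref{prop}, the path from $(a,r)=(0,1)$ to $(1,1)$,
followed by the path from $(1,1)$ to $(1,0)$, consists of leafwise almost symplectic forms.
It joins $\Omega$ to $d\alpha+\theta\wedge\alpha+\omega_A$.
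The almost contact structure $(\alpha,d\alpha)$ is homotopic to $(\beta,d\beta)$ by rescaling, and
hence to $(\alpha_0,\omega_0)$. This proves (ii). \qed

\begin{remark}
The choice of $\alpha$ and $s$ does not involve $A$, so one choice works for all affine frames
of order $m$. The class $[\Omega]$ is pulled back from $A$ and does not depend on $M$.
The contact form $\beta$ is arbitrary; in particular it may be overtwisted.
\end{remark}

\section{Application}

\subsection{The products that are symplectic}
Let $d\ge2$ and $m=\lfloor d/2\rfloor+1$. With the notation of Example~\ref{solv}, put
\[
(A,\G)=\begin{cases}
(A_m,\G_m)&\text{if $d$ is odd},\\
(S^1\times A_m,\ S^1\times\G_m)&\text{if $d$ is even}.
\end{cases}
\]

\begin{corollary}\label{iff}
For a closed $d$-manifold $M$ the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is stably almost complex.
\item[(ii)] $M\times\G$ admits a leafwise symplectic form.
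\item[(iii)] $M\times\G$ admits a strong leafwise symplectic form.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (iii) implies (ii). If (ii) holds, then the restriction of $T(M\times\G)$ to
$M\times\{q\}$ has a complex structure. This restriction is the sum of $TM$ and a trivial
bundle, so (i) holds.

Assume (i). Let $M'=M$ if $d$ is odd and $M'=M\times S^1$ if $d$ is even. Then $M'$ is
stably almost complex, of dimension $2n+1$ with $n=m-1\ge1$. The map
\[
SO(2n+1)/U(n)\cong SO(2n+2)/U(n+1)\longrightarrow SO/U
\]
is $(2n+1)$-connected. Hence the stable complex structure of $M'$ is induced by an almost contact
structure. Theorem~\ref{thm} applies to $M'\times\G_m=M\times\G$ and gives (iii).
\end{proof}

The holonomy of $\G_m$ contains both dense translations and dilations, so it preserves no measure.
The next proposition shows that this is unavoidable. The argument is of the kind used in \cite{Be1}.

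\begin{proposition}
Let $\G'$ be a foliation of a closed manifold $A'$ with a non-zero transverse invariant measure.
Then $S^d\times\G'$ has no leafwise symplectic form for $d\ge3$.
\end{proposition}

\begin{proof}
Put $\F=S^d\times\G'$ and suppose that $\Omega$ is leafwise symplectic. Let $2N=d+\dim\G'$.
Hodge theory on $S^d$ gives an operator $h$ with $1-\Pi=dh+hd$, where $\Pi$ is the harmonic
projection. Let $h$ and $\Pi$ act on leafwise forms through the sphere variable.
Then $h$ anticommutes with the differential along $\G'$, so
$\Omega=\Pi\Omega+d_\F h\Omega$.

The harmonic forms of $S^d$ have degree $0$ or $d>2$. Thus $\Pi\Omega$ is a leafwise closed form
pulled back from $A'$, and $(\Pi\Omega)^N=0$ because $2N>\dim\G'$. It follows that $\Omega^N$ is
leafwise exact. Orient the leaves by $\Omega^N$. The Ruelle--Sullivan current of the invariant measure
vanishes on leafwise exact forms and is positive on $\Omega^N$, a contradiction.
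\end{proof}

This applies when $\G'$ has a compact leaf, and in particular when it has only one leaf.

\subsection{The topology of the leaves}
Let $M^{2n+1}$ be any closed almost contact manifold with $1\le n<m$. By Theorem~\ref{thm} and
Example~\ref{solv}, $M\times A_m$ has a strong symplectic foliation of codimension one in which
all leaves are dense and all but countably many are diffeomorphic to
\[
M\times T^{m+1}\times\R^{3m}.
\]

In codimension two the torus can be removed. On $A_m\times\R/\Z$, with last coordinate $\varphi$,
consider the foliation
\[
\lambda_0=0,\qquad d\varphi=c_0\theta+\frac1{2\pi}\sum_jc_j\im\nu_j,
\]
where $1,c_0,\dots,c_m$ are linearly independent over $\Q$. It has the same affine frame,
and its leaves cover those of $\G_m$. Over a leaf $T^{m+1}\times\R^{3m}$ the covering is the universal one.
Thus $M\times\R^{4m+1}$ is the generic leaf of a strong symplectic foliation of a closed manifold.

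We can also prescribe the dimension of the leaves. We use the following result of Ibort and
Mart\'inez Torres and of Mart\'inez Torres, del Pino and Presas
\cite[Proposition~1 and Theorem~1]{MPP}. A closed $(2q+1)$-manifold with a codimension one foliation and
an integral strong symplectic form contains a closed codimension two submanifold $W$ such that
$W$ is transverse to the foliation, $F\cap W$ is symplectic, and the pair $(F,F\cap W)$ is
$(q-1)$-connected, for every leaf $F$.

\begin{corollary}
Let $X$ be a finite connected complex and let $p\ge1$. There are an integer $N$ and a closed
$(2p+1)$-manifold with a strong symplectic foliation of codimension one such that every leaf is
dense, and all but countably many leaves admit a $p$-connected map to $X\times T^N$.
\end{corollary}

\begin{proof}
Let $M$ be the boundary of a smooth regular neighborhood of $X$ in $\R^{2n+2}$. For large $n\ge p$
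the projection $M\to X$ is $p$-connected. The manifold $M$ is stably parallelizable, hence almost
contact. Apply Theorem~\ref{thm} to $M\times\G_m$ with $m=n+1$, and put $N=m+1$.

Leafwise non-degeneracy is an open condition on the compact manifold $M\times A_m$. We can therefore
perturb $\Omega$ among closed forms and rescale it so that its class is integral.
Now apply the quoted result repeatedly until the leaves have dimension $2p$.
At each step the inclusion $F\cap W\subset F$ is $p$-connected, so $F\cap W$ is a single leaf of $W$.
It is dense in $W$, because $F$ is dense and $W$ is transverse to the foliation.
\end{proof}

\subsection{Towards convergence of contact structures}
Mori \cite{Mo} calls a $1$-form $\gamma$ on a $(2N+1)$-manifold an \emph{$\E\tau$-confoliation form}
if $\gamma\wedge(d\gamma+\E\tau)^N>0$ for all $\E\in(0,1]$. He joins contact forms to
symplectic foliations through such forms. When $M$ is a sphere, a variant of our construction needs no
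divisors and gives a path of this kind in every dimension.

\begin{proposition}
For every $d\ge1$ there is a $T^{d+2}$-bundle $B$ over $S^1$, with a codimension one foliation
$\ker\lambda_0$, and there is a $1$-form $\Lambda$ on $S^d\times B$ with the following properties.
The exact form $\tau=d\Lambda$ is leafwise symplectic on $S^d\times\ker\lambda_0$.
The forms $\gamma_t=\lambda_0+t\Lambda$ are $\E\tau$-confoliation forms for $t\ge0$, and they are contact
for $t>0$.
\end{proposition}

\begin{proof}
Let $\OO$ be the ring of integers of a number field of degree $d+2$ with a real embedding $\iota_0$.
By Dirichlet's theorem there is a unit whose images under all other embeddings have modulus less than
$1$. After squaring it, its real conjugates are positive. It then acts on
$\OO\otimes\R=\R\times\R^{d+1}$ as $\operatorname{diag}(e^c,e^{-X})$, where the matrix $X$ has positive
definite symmetric part and $c=\operatorname{tr}X>0$.

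Let $B$ be the quotient of $(\OO\otimes\R)/\OO\times\R$ by
$(x_0,x,z)\mapsto(e^cx_0,e^{-X}x,z+1)$. The forms
\[
\theta=dz,\qquad \lambda_0=e^{-cz}dx_0,\qquad \lambda=(\lambda_1,\dots,\lambda_{d+1})^T=e^{zX}dx
\]
descend to $B$. They satisfy $d\lambda_0=-c\,\theta\wedge\lambda_0$ and $d\lambda=\theta\wedge X\lambda$.
Let $h:S^d\to\R^{d+1}$ be the inclusion and put $\Lambda=\sum h_i\lambda_i$.

Let $t,\E\ge0$ with $t+\E>0$. On $\ker\gamma_t$ we have $\lambda_0=-t\Lambda$, so there
\[
d\gamma_t+\E\tau=(t+\E)\,d\Lambda+ct\,\theta\wedge\Lambda
=(t+\E)\sum_i\Big(dh+\theta\Big(X^T+\frac{ct}{t+\E}\Big)h\Big)_i\wedge\lambda_i .
\]
The vector $\big(X^T+\frac{ct}{t+\E}\big)h$ has positive inner product with $h$, so it is transverse to
$S^d$. Hence the $2d+2$ one-forms on the right form a coframe of $\ker\gamma_t$, and
$d\gamma_t+\E\tau$ is non-degenerate on $\ker\gamma_t$. The parameter set is connected, so
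$\gamma_t\wedge(d\gamma_t+\E\tau)^{d+1}$ defines the same orientation for all $(t,\E)$.
The cases $t=0$, $\E>0$ and $\E=0$ give the three assertions.
\end{proof}

Closely related torus bundles appear in the Liouville domains of Huang \cite{Hu}.
For a general manifold $M$, the form (\ref{Omega}) is not exact, and we do not know whether it belongs
to such a path. Some hypothesis is needed, since Gironella and Yu \cite{GY} found a symplectic foliation
without tame contact approximations.

\begin{thebibliography}{99}
\bibitem{Be1} M.~Bertelson, \emph{Foliations associated to regular Poisson structures},
Commun. Contemp. Math. 3 (2001); arXiv:math/0010191.
\bibitem{Be2} M.~Bertelson, \emph{A $h$-principle for open relations invariant under foliated isotopies},
J. Symplectic Geom. 1 (2002), 369--425.
\bibitem{BM} M.~Bertelson and G.~Meigniez, \emph{Conformal symplectic structures, foliations and contact
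structures}, arXiv:2107.08839.
\bibitem{BEM} M.~S.~Borman, Y.~Eliashberg and E.~Murphy, \emph{Existence and classification of overtwisted
contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.
\bibitem{Bo} F.~Bourgeois, \emph{Odd dimensional tori are contact manifolds},
Int. Math. Res. Not. (2002), 1571--1574.
\bibitem{CG} G.~R.~Cavalcanti and M.~Gualtieri, \emph{Stable generalized complex structures},
Proc. London Math. Soc. 116 (2018), 1075--1111.
\bibitem{Do} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry},
J. Differential Geom. 44 (1996), 666--705.
\bibitem{FF} R.~L.~Fernandes and P.~Frejlich, \emph{An $h$-principle for symplectic foliations},
Int. Math. Res. Not. (2012), 1505--1518.
\bibitem{FM} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{The homology class of a Poisson transversal},
arXiv:1704.04724.
\bibitem{GNT} F.~Gironella, K.~Niederkr\"uger and L.~Toussaint, \emph{Vanishing cycles of symplectic
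foliations}, arXiv:2410.07090.
\bibitem{GT} F.~Gironella and L.~Toussaint, \emph{Existence of conformal symplectic foliations on closed
manifolds}, arXiv:2111.00550.
\bibitem{GY} F.~Gironella and S.~Yu, \emph{On some rigidity results for high-dimensional confoliations},
arXiv:2610.13927.
\bibitem{Hu} Y.~Huang, \emph{A dynamical construction of Liouville domains},
Proc. Amer. Math. Soc. 148 (2020), 5323--5330.
\bibitem{IMP} A.~Ibort, D.~Mart\'inez Torres and F.~Presas, \emph{On the construction of contact
submanifolds with prescribed topology}, J. Differential Geom. 56 (2000), 235--283.
\bibitem{MPP} D.~Mart\'inez Torres, \'A.~del Pino and F.~Presas, \emph{The foliated Lefschetz hyperplane
theorem}, arXiv:1410.3043.
\bibitem{MNW} P.~Massot, K.~Niederkr\"uger and C.~Wendl, \emph{Weak and strong fillability of higher
dimensional contact manifolds}, Invent. Math. 192 (2013), 287--373.
\bibitem{Mi} Y.~Mitsumatsu, \emph{Leafwise symplectic structures on Lawson's foliation},
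J. Symplectic Geom. 16 (2018); arXiv:1101.2319.
\bibitem{Mo} A.~Mori, \emph{A note on Mitsumatsu's construction of a leafwise symplectic foliation},
arXiv:1202.0891.
\bibitem{OeTo} K.~Oeljeklaus and M.~Toma, \emph{Non-K\"ahler compact complex manifolds associated to number
fields}, Ann. Inst. Fourier 55 (2005), 161--171.
\bibitem{OT} B.~Osorno Torres, \emph{Codimension-one symplectic foliations: constructions and examples},
thesis, Utrecht University, 2015.
\bibitem{Pr} F.~Presas, \emph{Lefschetz type pencils on contact manifolds},
Asian J. Math. 6 (2002); arXiv:math/0007034.
\end{thebibliography}

\end{document}
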